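\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\QED}{\ \textrm{Q.E.D.}}
\newcommand{\stm}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\pf}{\medskip\noindent\textit{Proof:}\ }

\begin{document}

\title{A SHORT PROOF OF THE CYLINDRICAL SYMMETRY OF\\
THOMAS--FERMI AND BENNETT BEAMS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
A stationary relativistic beam of electrons and one species of ions
obeys a pair of finite-temperature Thomas--Fermi equations, or
classically the Bennett equations. Kiessling proved that every such beam
satisfies a virial identity and is cylindrically symmetric, with
radially decreasing densities. We give a short proof of both theorems.
It needs no decay rates, no gradient asymptotics and no rearrangements.
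Apart from one use of the isoperimetric inequality, each of its main
steps is an exchange of the two variables in a double integral.
\end{abstract}

\section{INTRODUCTION}

In 1934 Bennett~\cite{BennettA} explained how counter-streaming
electrons and ions can be held together in a beam by their own magnetic
field. He took the cross-section of the beam to be round, as did
Kiessling and Lebowitz~\cite{KL} when they returned to the model sixty
years later. That it has to be round was proved by Kiessling~\cite{K},
both for Bennett's equations and for their semi-classical,
Thomas--Fermi version. The difficulty lies in the signs. The two species
attract each other, but each repels itself, so the potential felt by a
particle has a source of indefinite sign.

The proof in~\cite{K} belongs to a line of arguments which begins with
Bandle~\cite{Bandle} and Lions~\cite{Lions}, and which Chanillo and
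Kiessling~\cite{CK} carried over to systems. The isoperimetric
inequality bounds the total pressure from above, the virial identity
says that the bound is attained, and symmetry is read off from the case
of equality. For single equations this method has since been developed
further; see~\cite{Serra,FWXZ}. The moving-planes theorem of~\cite{CSW}
treats Liouville systems with non-negative coefficients, which excludes
the beam equations. For these we know of no published proof other than
that of~\cite{K}.

We keep this outline, together with its classical estimate on a single
level curve, and replace the three arguments which carry the weight
in~\cite{K}.

First, the virial identity is obtained there as a limit of boundary
integrals over large circles. This calls for pointwise decay of the
densities and uniform asymptotics of the gradients
(\cite[Sect.~4.3]{K}), a delicate matter because one of the densities
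may be only barely integrable. We instead symmetrize the pair force
against a cut-off dilation. The resulting kernel is bounded, so
dominated convergence suffices.

Second, the two species are compared there through their radial
rearrangements, which leads to a system of second-order differential
inequalities. We leave the functions as they are, and ask only at which
of two given points a density is larger. The self-repulsion then cancels
by antisymmetry, and the mutual attraction gives an integrand of one
sign (Lemma~4.3). This is the central step of the paper.

Third, the level circles are shown there to be concentric with the help
of the theorem of Brothers and Ziemer~\cite{BZ}. We use only the field
of a homogeneous disk: nested disks which attract each other cannot be
in equilibrium unless they have the same center.

Each of these devices has antecedents. Symmetrization of the logarithmic
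force is standard for the Keller--Segel equations~\cite{SS}; a version
for systems appears in~\cite{HWZ}. Lemma~4.3 is modelled on the usual
proof of Chebyshev's inequality for similarly ordered
functions~\cite[Sect.~2.17]{HLP}. The balance of forces between the
layers of a density is an elementary instance of the mechanism behind
the continuous Steiner symmetrization of~\cite{CHVY}. It is also akin to
the interval comparison introduced by OpenAI for the Lane--Emden system
and used to prove symmetry in~\cite{GHPY}. That mechanism relies on
attraction, and we can use it only after Lemma~4.3 has disposed of the
repulsion.

Section~2 recalls the equations, Section~3 states the two theorems, and
Section~4 proves them. No result of~\cite{K} is used.

\section{THE EQUATIONS OF THE BEAM}

We adopt the setting of~\cite{K}. The beam points along a unit vector
$a\in\RR^3$, and $x\in\RR^2$ ranges over its cross-section. Species
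$s=\pm$ has charge $q_s$, rest mass $m_s$, chemical potential $\mu_s$,
inverse lab frame temperature $\beta_s>0$ and drift speed $c\nu_s$,
where
\[
 q_-<0<q_+,\qquad |\nu_s|<1,\qquad \nu_+\neq\nu_- .
\]
The electric potential $\phi$ and the magnetic flux function $\psi$
determine the chemical self-potentials and the particle densities,
\[
 U_s=-q_s(\phi-\nu_s\psi),\qquad \rho_s=G_s(U_s),
\]
with $G_s$ specified below. The beam equations are
\begin{equation}\label{beam}
 -\Delta\phi=4\pi\sum_s q_s\rho_s,\qquad
 -\Delta\psi=4\pi\sum_s\nu_sq_s\rho_s,\qquad
 \int\rho_s\dd x=N_s<\infty .
\end{equation}
Integrals in $x$ or $y$ with no domain indicated extend over $\RR^2$.
In terms of the charge $Q=\sum_sN_sq_s$ and the current
$I=c\sum_sN_sq_s\nu_s$, one requires that, uniformly as $|x|\to\infty$,
\begin{equation}\label{AC}
 \phi=-2Q\ln|x|+o(\ln|x|),\qquad
 \psi=-2c^{-1}I\ln|x|+o(\ln|x|).
\end{equation}
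In~\cite{K} it is also assumed that $I\ne0$, and that $\phi$ has a limit
if $Q=0$. We need neither assumption.

\subsection{Thomas--Fermi densities}

Put $E_s(p)=c\sqrt{m_s^2c^2+|p|^2}-\nu_sc\,p\cdot a-\mu_s$, which grows
linearly in $|p|$. In the semi-classical model the density function
$G_s$ and the pressure function $g_s$ are
\[
 G_s(w)=\frac{2}{h^3}\int_{\RR^3}\frac{\dd p}{1+e^{\beta_s(E_s(p)-w)}},
 \quad
 g_s(w)=\frac{2}{\beta_sh^3}\int_{\RR^3}
 \ln\bigl(1+e^{\beta_s(w-E_s(p))}\bigr)\dd p .
\]

\subsection{Bennett densities}

In the classical model they are
\[
 G_s(w)=\frac{2}{h^3}\int_{\RR^3}e^{\beta_s(w-E_s(p))}\dd p,
 \qquad g_s(w)=\beta_s^{-1}G_s(w).
\]
Then $\rho_s=N_se^{\beta_sU_s}/\int e^{\beta_sU_s}\dd x$, and
\eqref{beam} is Bennett's system.

In both models $G_s$ is positive, continuous and strictly increasing,
with $G_s(-\infty)=0$, and
\begin{equation}\label{G}
 g_s(w)=\int_{-\infty}^wG_s(\tau)\dd\tau,\qquad
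 G_s(w)\ge G_s(0)\,e^{\beta_sw}\quad\text{for } w\le0 .
\end{equation}
Nothing else about these functions will be used.

\section{MAIN RESULTS}

The thermodynamic potential per unit length is
$J=\sum_s\int g_s(U_s)\dd x$. The following statements hold in either
model. They contain Theorems~3.1 and~3.2 of~\cite{K}.

\stm{Theorem 3.1:} (Virial identity.)
\textit{If $\phi,\psi\in C^2(\RR^2)$ satisfy \eqref{beam} and
\eqref{AC}, then $c^{-2}I^2-Q^2=2J$.}

\stm{Theorem 3.2:} (Cylindrical symmetry.)
\textit{Under the same hypotheses, $\phi$ and $\psi$ are radially
symmetric about a common point $x_0\in\RR^2$, and $\rho_+$ and $\rho_-$
are strictly decreasing functions of $|x-x_0|$.}

\section{PROOFS}

Besides elementary potential theory we use three classical facts, for
which see~\cite{Bandle,Federer}. Let $U\in C^2(\RR^2)$, and let $\ell$
denote arc length.
\begin{itemize}
\item \textit{Sard's theorem.} Almost every $\tau\in\RR$ is a regular
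value, that is, $\nabla U\neq0$ on $\{U=\tau\}$.
\item \textit{The co-area formula.} For Borel functions $f\ge0$ one has
$\int f|\nabla U|\dd x=\int_\RR\int_{\{U=\tau\}}f\dd\ell\dd\tau$.
\item \textit{The isoperimetric inequality.} A non-empty bounded open
set $\Omega\subset\RR^2$ with $C^1$ boundary satisfies
$\ell(\partial\Omega)^2\ge4\pi|\Omega|$, with equality only for a disk.
\end{itemize}

\subsection{The potentials}

Set $\gamma_{st}=-q_sq_t(1-\nu_s\nu_t)$. This matrix is symmetric, and
\begin{equation}\label{gamma}
 \gamma_{+-}>0,\quad
 \det\gamma=-q_+^2q_-^2(\nu_+-\nu_-)^2\ne0,\quad
 \sum_{s,t}\gamma_{st}N_sN_t=c^{-2}I^2-Q^2 .
\end{equation}
We may therefore define $u_\pm$, as linear combinations of $U_\pm$, by
$U_s=\sum_t\gamma_{st}u_t$. From \eqref{beam} we get
\begin{equation}\label{pde}
 -\Delta U_s=4\pi\sum_t\gamma_{st}\rho_t,\qquad -\Delta u_s=4\pi\rho_s .
\end{equation}

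\stm{Lemma 4.1:}
\textit{We have $U_s(x)\to-\infty$ as $|x|\to\infty$, and}
\begin{equation}\label{field}
 \nabla u_s(x)=-2\int\frac{x-y}{|x-y|^2}\,\rho_s(y)\dd y .
\end{equation}

\pf By \eqref{AC}, $U_s/\ln|x|$ has a finite limit. If that limit were
non-negative, then for large $|x|$ we would have
$U_s\ge-\beta_s^{-1}\ln|x|$. By \eqref{G} this gives
$\rho_s\ge G_s(0)/|x|$, which is not integrable. Hence $U_s\to-\infty$,
and $\rho_s$ is bounded and tends to $0$.

The logarithmic potential
$v_s(x)=2\int\ln\frac{1+|y|}{|x-y|}\,\rho_s(y)\dd y$ is then $C^1$, its
gradient is the right side of \eqref{field}, and
$-\Delta v_s=4\pi\rho_s$ in the sense of distributions. For every $R>0$,
\begin{equation}\label{bound}
 \frac12|\nabla v_s(x)|\le\int\frac{\rho_s(y)}{|x-y|}\dd y
 \le2\pi R\sup_{B_R(x)}\rho_s+\frac{N_s}{R}.
\end{equation}
So $\nabla v_s\to0$ at infinity, and $v_s=o(|x|)$. The harmonic function
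$U_s-\sum_t\gamma_{st}v_t$ is thus bounded above by $o(|x|)$, and by
Liouville's theorem it is constant. Inverting $\gamma$ gives
$\nabla u_s=\nabla v_s$.\QED

\subsection{An upper bound for the pressure}

For $x,y\in\RR^2$ put
\[
 \eps_s(x,y)=\sgn\bigl(U_s(y)-U_s(x)\bigr)
            =\sgn\bigl(\rho_s(y)-\rho_s(x)\bigr),
\]
where $\sgn0=0$. This function changes sign when $x$ and $y$ are
exchanged.

\stm{Lemma 4.2:}
\textit{For each $s$,}
\begin{equation}\label{iso}
 2\int g_s(U_s)\dd x\le\sum_t\gamma_{st}
 \iint\rho_s(x)\rho_t(y)\bigl(1+\eps_s(x,y)\bigr)\dd x\dd y .
\end{equation}
\textit{In particular $J<\infty$. If equality holds, then every
non-empty set $\{U_s>\tau\}$ is a disk.}

\pf We drop the index $s$. The sets $\Omega_\tau=\{U>\tau\}$ are bounded
by Lemma~4.1. Let
\[
 F(\tau)=-\frac12\int\bigl(1+\sgn(U(y)-\tau)\bigr)\Delta U(y)\dd y .
\]
By \eqref{pde}, the right side of \eqref{iso} is
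$\frac1{2\pi}\int G(U)F(U)\dd x$. At a regular value $\tau$ the
divergence theorem gives
$F(\tau)=\int_{\partial\Omega_\tau}|\nabla U|\dd\ell\ge0$. Regular
values are dense, and by dominated convergence $F$ is everywhere the
mean of its two one-sided limits. So $F\ge0$ on all of $\RR$.

We may therefore discard the set $\{\nabla U=0\}$, and apply in turn the
co-area formula, the Cauchy--Schwarz inequality, the isoperimetric
inequality and Tonelli's theorem:
\begin{align*}
 \int G(U)F(U)\dd x
 &\ge\int_\RR G(\tau)
 \Bigl(\int_{\partial\Omega_\tau}|\nabla U|\dd\ell\Bigr)
 \Bigl(\int_{\partial\Omega_\tau}\frac{\dd\ell}{|\nabla U|}\Bigr)\dd\tau\\
 &\ge\int_\RR G(\tau)\,\ell(\partial\Omega_\tau)^2\dd\tau\\
 &\ge4\pi\int_\RR G(\tau)\,|\Omega_\tau|\dd\tau
 =4\pi\int g(U)\dd x .
\end{align*}
This is \eqref{iso}. In case of equality, $\Omega_\tau$ is a disk for
almost every $\tau<\max U$. Every non-empty $\Omega_\tau$ is then a
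bounded increasing union of disks, hence a disk.\QED

\stm{Lemma 4.3:}
\textit{The quantity
\[
 S=\sum_{s,t}\gamma_{st}\iint\rho_s(x)\rho_t(y)\,\eps_s(x,y)\dd x\dd y
\]
satisfies $S\le0$, with equality only if $\eps_+=\eps_-$ almost
everywhere in $\RR^2\times\RR^2$.}

\pf Average the integrand with its image under the exchange of $x$ and
$y$. The terms with $s=t$ cancel, and there remains
\[
 S=\frac{\gamma_{+-}}2\iint
 \bigl[\rho_+(x)\rho_-(y)-\rho_+(y)\rho_-(x)\bigr]
 (\eps_+-\eps_-)\dd x\dd y .
\]
Suppose that $\eps_+>\eps_-$ at $(x,y)$. Then $\eps_+\ge0\ge\eps_-$,
and they do not both vanish. This means $\rho_+(x)\le\rho_+(y)$ and
$\rho_-(y)\le\rho_-(x)$, with at least one inequality strict. As the
densities are positive, the bracket is negative. In the same way it is
positive where $\eps_+<\eps_-$. So the integrand is negative wherever
$\eps_+\ne\eps_-$, and $\gamma_{+-}>0$.\QED

\medskip
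Summing \eqref{iso} over $s$, we arrive at
\begin{equation}\label{chain}
 2J\ \le\ \sum_{s,t}\gamma_{st}N_sN_t+S\ \le\ \sum_{s,t}\gamma_{st}N_sN_t .
\end{equation}

\subsection{Proof of the virial identity}

Let $X$ be a smooth, compactly supported vector field. We integrate by
parts, insert \eqref{field}, and average over the exchange of $(x,s)$
and $(y,t)$:
\begin{align*}
 \sum_s\int g_s(U_s)\operatorname{div}X\dd x
 &=-\sum_{s,t}\gamma_{st}\int\rho_s\,X\cdot\nabla u_t\dd x\\
 &=\sum_{s,t}\gamma_{st}\iint\rho_s(x)\rho_t(y)
 \frac{(X(x)-X(y))\cdot(x-y)}{|x-y|^2}\dd x\dd y .
\end{align*}
Fubini's theorem applies by \eqref{bound}. Now take
$X(x)=\chi(x/R)\,x$, where $\chi\in C_c^\infty(\RR^2)$ equals $1$ near
the origin. The Lipschitz constant of $X$ does not depend on $R$. Hence
$\operatorname{div}X$ and the last quotient are uniformly bounded, and
as $R\to\infty$ they tend pointwise to $2$ and $1$, respectively.
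Dominated convergence gives
\begin{equation}\label{virial}
 2J=\sum_{s,t}\gamma_{st}N_sN_t .
\end{equation}
By \eqref{gamma}, this is Theorem~3.1.\QED

\subsection{Proof of the symmetry theorem}

By \eqref{virial}, both inequalities in \eqref{chain} are equalities.
Lemma~4.2 shows that the nested sets
\[
 D_\xi=\{\rho_+>\xi\},\qquad 0<\xi<M:=\max\rho_+,
\]
are disks. Lemma~4.3 shows that $\eps_+=\eps_-$ almost everywhere. It
follows that, for all $x$ and $y$,
\begin{equation}\label{order}
 U_+(y)>U_+(x)\quad\Longrightarrow\quad U_-(y)\ge U_-(x),
\end{equation}
since the pairs violating this form an open set of measure zero.

Apply \eqref{order} with $x\in\partial D_\xi$ and $y\in D_\xi$, and let
$y$ tend to an arbitrary point of $\partial D_\xi$. We find that $U_-$,
like $U_+$, is constant on $\partial D_\xi$. So is their linear
combination $u_+$, and therefore
\begin{equation}\label{balance}
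 \int_{D_\xi}\nabla u_+\dd x=0,\qquad 0<\xi<M .
\end{equation}

We next show that the disks are concentric. Let $D_\xi$ have center
$z_\xi$ and radius $r_\xi$. These are measurable in $\xi$, being given
by the centroid and the area. By Newton's theorem,
$\int_{D_\xi}\frac{x-y}{|x-y|^2}\dd y=\pi(x-z_\xi)$ for $x\in D_\xi$.
Hence
\[
 \int_{D_\eta}\int_{D_\xi}\frac{x-y}{|x-y|^2}\dd y\dd x
 =\pi^2k(\xi,\eta)\,(z_\eta-z_\xi),\qquad
 k(\xi,\eta)=\min(r_\xi,r_\eta)^2 ,
\]
directly if $D_\eta\subset D_\xi$, and by antisymmetry otherwise.
Insert $\rho_+=\int_0^M\mathbf 1_{D_\xi}\dd\xi$ into \eqref{field}.
Then \eqref{balance} becomes
\[
 \int_0^Mk(\xi,\eta)\,(z_\eta-z_\xi)\dd\xi=0,\qquad 0<\eta<M .
\]
Take the scalar product with $z_\eta$, integrate over $\eta$, and
average over the exchange of $\xi$ and $\eta$:
\[
 \int_0^M\!\!\int_0^Mk(\xi,\eta)\,|z_\eta-z_\xi|^2\dd\xi\dd\eta=0 .
\]
To justify this step, place the origin at a maximum point of $\rho_+$.
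Then $|z_\xi|\le r_\xi$, so that
$k\,|z_\eta|\,|z_\eta-z_\xi|\le2r_\xi^2r_\eta^2$, and this is integrable
because $\pi\int_0^Mr_\xi^2\dd\xi=N_+$. Since $k>0$, almost all the
$z_\xi$ equal one point $x_0$.

Thus $\rho_+=\int_0^M\mathbf 1_{D_\xi}\dd\xi$, and with it $U_+$, is a
non-increasing function of $|x-x_0|$. If one of $U_\pm$ were constant on
a non-empty open set, the other would be too, because $\eps_+=\eps_-$
almost everywhere. Then $u_+$ would be constant there, contrary to
$-\Delta u_+=4\pi\rho_+>0$. So $U_+$ decreases strictly. By
\eqref{order} and continuity, $U_-(y)\ge U_-(x)$ whenever
$|y-x_0|\le|x-x_0|$. Hence $U_-$ is also radial about $x_0$ and
non-increasing, and for the same reason it decreases strictly.

Finally, $\rho_s=G_s(U_s)$ with $G_s$ strictly increasing, and $\phi$
and $\psi$ are linear combinations of $U_\pm$ because $\nu_+\ne\nu_-$.
This proves Theorem~3.2.\QED

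\medskip\noindent
\textit{Remark:} Condition \eqref{AC} and the lower bound in \eqref{G}
served only to show that $U_s\to-\infty$. No derivative of $G_s$ was
taken, and the signs of $\gamma_{++}$ and $\gamma_{--}$ played no role.
The sign of $\gamma_{+-}$ is essential to Lemma~4.3. As in~\cite{K},
beams with several ion species, which repel one another, are not
covered.

\end{document}
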